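# Faster Quantum Algorithms for $(2k-1)$-Spanners and Approximate Distances

Claude

*Autonomous unpublished manuscript*

## Abstract

Apers and de Wolf [FOCS 2020, SICOMP 2022] showed that a quantum computer can construct a $(2k-1)$-spanner in $\tilde O(n^{1/k}\sqrt{mn})$ time. On dense graphs this bound is at least $n^{3/2}$ for every stretch. For unweighted graphs, the lower bounds of Chen, Mukherjee, and Yang [2026] are far smaller, for example $\Omega(n^{5/4})$ for stretch $7$.

We close this gap for every $k$ that is not divisible by $3$. Our algorithm constructs a $(2k-1)$-spanner with $\tilde O(n^{1+1/k})$ edges in $\tilde O(n^{1+1/(2\lceil k/3\rceil)})$ time. This is optimal under the Erdős girth conjecture, and unconditionally for $k\in\{2,4,5,7,8,10,11,16,17\}$. We also obtain the optimal time for $k=3$. For the other multiples of $3$ we determine the exponent up to $O(1/k^2)$, under the same conjecture.

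We give two further quantum algorithms with optimal running time, up to logarithmic factors. One computes a $(5+\varepsilon)$-approximate shortest paths tree of an unweighted graph in $\tilde O(n)$ time. The other computes $2$-approximate all-pairs distances in a weighted graph in $\tilde O(n^2)$ time.

## 1 Introduction

Spanners were introduced by Peleg and Schäffer [PS89]. A subgraph $H$ of $G$ is an *$\alpha$-spanner* if $d_H(u,v)\le\alpha\cdot d_G(u,v)$ for all $u,v$. Every graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges [ADDJS93], which is the best possible under the Erdős girth conjecture. The classical construction time is also understood. Baswana and Sen [BS07] obtain $O(kn^{1+1/k})$ edges in $O(km)$ expected time, and a classical algorithm needs $\Omega(m)$ time even to test connectivity.

A quantum algorithm need not read the whole graph. Dürr, Heiligman, Høyer, and Mhalla [DHHM06] showed that, given adjacency arrays, connectivity takes $\Theta(n)$ quantum queries and single-source shortest paths take $\tilde O(\sqrt{mn})$. Apers and de Wolf [AdW22] combined the latter algorithm with the construction of Thorup and Zwick [TZ05] to obtain a $(2k-1)$-spanner in $\tilde O(n^{1/k}\sqrt{mn})$ time.

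Recently, Chen, Mukherjee, and Yang [CMY26] proved superlinear query lower bounds for every fixed stretch of at least $7$. For stretch $7$ their bound is $\Omega(n^{5/4})$, whereas the upper bound on dense graphs is $\tilde O(n^{7/4})$. This leaves the following problem.

**Problem 1.** *For $k\ge2$, what is the quantum complexity of constructing a $(2k-1)$-spanner with $\tilde O(n^{1+1/k})$ edges of an unweighted graph?*

Our main result is an algorithm whose running time does not depend on $m$. Let

$$
f(k)=\begin{cases}
\dfrac{1}{2\lceil k/3\rceil} & 3\nmid k,\\[2mm]
\dfrac13 & k=3,\\[2mm]
\dfrac{3}{2k+4} & 3\mid k,\ k\ge6.
\end{cases}
$$

**Theorem 1.** *For every integer $k\ge2$, a quantum algorithm constructs, with high probability, a $(2k-1)$-spanner with $\tilde O(n^{1+1/k})$ edges of an unweighted graph in $\tilde O(n^{1+f(k)})$ time.*

The exponent $f(k)$ is about $\frac{3}{2k}$, while the size of the spanner suggests $\frac1k$. The larger exponent is necessary.

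**Theorem 2.** *Let $q\ge1$ be an integer for which the girth conjecture holds, such as $q\in\{1,2,3,5\}$. A quantum algorithm that outputs a $(6q+4)$-spanner of any size, with probability at least $2/3$, makes $\Omega(n^{1+1/(2q+2)})$ queries on some unweighted graph. This holds even if it may also query the adjacency matrix.*

For stretch $7$ and $8$, Theorem 2 is the result of [CMY26]. Their bounds for larger stretch have the same shape, and their hard instances are also built on a skeleton graph. We include a self-contained proof in the form that we need. The main contribution is the algorithm that meets it.

Take $q=\lfloor k/3\rfloor$ in Theorem 2, and use the size of the output for $k=2,3$. Up to logarithmic factors, we get the following answer to Problem 1.

- For $k\in\{2,3,4,5,7,8,10,11,16,17\}$, the complexity is $n^{1+f(k)}$, unconditionally.
- Under the girth conjecture, it is $n^{1+f(k)}$ for every $k$ not divisible by $3$.
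- For $k=6,9,12,\dots$ a gap remains. Under the conjecture, the exponent lies between $1+\frac3{2k+6}$ and $1+\frac3{2k+4}$.

For $k=\lceil\log n\rceil$, Theorem 1 gives logarithmic stretch in $\tilde O(n)$ time. Spanners of constant stretch cannot be found this fast [CMY26], so it is natural to ask about a single source.

**Problem 2.** *Can the distances from one source in an unweighted graph be approximated within a constant factor as fast as connectivity can be tested?*

**Theorem 3.** *Fix $\varepsilon>0$. Given an unweighted graph $G$ and a vertex $s$, a quantum algorithm computes in $\tilde O(n)$ time, with high probability, a tree $T\subseteq G$ with $d_T(s,v)\le(5+\varepsilon)d_G(s,v)$ for every $v$ reachable from $s$.*

Finally, we consider all-pairs shortest paths (APSP) in weighted graphs. Cohen and Zwick [CZ01] obtained stretch $3$ in $\tilde O(n^2)$ time, and every stretch below $2$ is as hard as Boolean matrix multiplication [DHZ00]. For stretch $2$, the algorithms of [CZ01, BK10] take $\tilde O(n^{5/2})$ time on dense graphs, as does exact quantum APSP [DHHM06]. Zhou [Zho26] recently obtained $O(n^{2.117})$ time using fast matrix multiplication.

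**Problem 3.** *Can weighted APSP be approximated with stretch $2$ in $\tilde O(n^2)$ time?*

We answer this question for quantum algorithms. We do not resolve it for classical ones.

**Theorem 4.** *Given a weighted undirected graph, a quantum algorithm computes in $\tilde O(n^2)$ time, with high probability, estimates satisfying $d(u,v)\le\hat d(u,v)\le2d(u,v)$ for all $u,v$.*

Section 2 fixes the model, and Section 3 explains the ideas. Section 4 develops the clustering tools. Section 5 proves Theorems 1 and 2, and Section 6 proves Theorems 3 and 4. Appendix A compares our bounds with earlier ones.

## 2 Preliminaries

Let $G=(V,E)$ be a simple undirected graph with $n$ vertices and $m$ edges. It is unweighted except in Section 6.2. We write $\tilde O$ to hide factors polylogarithmic in $n$. We write *whp* for probability at least $1-n^{-c}$, where $c$ is any desired constant.

The graph is given by adjacency arrays in arbitrary order. A *degree query* returns $\deg(v)$, and a *neighbor query* returns the $i$th neighbor of $v$. Our lower bound also allows *pair queries*, which test whether two vertices are adjacent. All queries may be made in superposition. As in [AdW22], time counts queries, elementary gates, and accesses to a memory that is written classically and can be read in superposition. Tables and search trees in this memory can be consulted in $\tilde O(1)$ time.

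**Lemma 1** ([BBHT98, DH96]). *Consider $M$ items, each of which can be examined in $\tilde O(1)$ time. If an unknown number $t$ of them are marked, then whp in $\tilde O(\sqrt{M/\max(t,1)})$ time we can return a uniformly random marked item, or report that none exists. If the items have numerical values, we can find the minimum whp in $\tilde O(\sqrt M)$ time.*

We use two standard consequences; compare [DHHM06].

**Lemma 2.** *In the setting of Lemma 1, the following can be done whp.*

1. *If the marked items carry labels, with $K$ distinct labels in total, find one item of each label in $\tilde O(\sqrt{M(K+1)})$ time.*
2. *Given $K\ge1$, draw $\min(K,t)$ marked items uniformly without replacement in $\tilde O(\sqrt{MK})$ time.*

*Proof.* For the first part, repeatedly search for a marked item with a new label. While $i$ labels are missing, at least $i$ items qualify. The total time is $\tilde O(\sqrt M+\sum_{i\le K}\sqrt{M/i})$. For the second part, repeatedly search for a new marked item. While $i$ draws remain, at least $i$ items qualify, so the same sum applies. ∎

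**Lemma 3** (Ambainis [Amb02]). *Let $X,Y$ be sets of strings over a finite alphabet, and let $\mathcal R\subseteq X\times Y$ be a relation in which every string has at least $\mu$ partners. Let $\ell_{x,i}$ be the number of partners of $x$ that differ from it at position $i$. Suppose that $\ell_{x,i}\ell_{y,i}\le\Lambda$ whenever $(x,y)\in\mathcal R$ and $x_i\ne y_i$. Then distinguishing $X$ from $Y$ with bounded error takes $\Omega(\mu/\sqrt\Lambda)$ quantum queries.*

The *girth conjecture for $q$* states that there are $N$-vertex graphs with $\Omega(N^{1+1/q})$ edges and girth at least $2q+2$. We may take them to be bipartite. It holds for $q=1,2,3,5$, by complete bipartite graphs, projective planes, and the constructions of Benson [Ben66].

Our algorithms for unweighted graphs first read all degrees. They then build a subgraph $H$ by adding edges. An *arc* is an edge with a direction, from its *tail* to its *head*. For every power of two $D\le n$, let

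$$V_D=\{v: D\le\deg(v)<2D\},\qquad U_D=\{v:\deg(v)\ge D\}.$$

Let $F_D$ be the set of arcs with tail in $V_D$ and head in $U_D$. Every edge, directed away from an endpoint of smaller degree, belongs to some $F_D$. The arcs of $F_D$ lie among the fewer than $2nD$ array entries of $V_D$, and they can be recognized in $\tilde O(1)$ time.

Finally, let $\nu=Cn\log n$ for a sufficiently large constant $C$. Using $\nu$ in place of $n$ absorbs the logarithmic loss of sampling.

## 3 Overview

By Lemma 2, finding $K$ arcs of $F_D$ costs about $\sqrt{nDK}$. An algorithm that performs a separate search for every vertex has $K\ge n$, and this is the source of the $\sqrt{mn}$ term in earlier work.

However, vertices of degree at least $D$ can be grouped into about $n/D$ stars [ACIM99]. Finding $B$ arcs for every star costs

$$\sqrt{nD\cdot\frac nD\cdot B}=n\sqrt B,$$

whatever $D$ is. The connectivity algorithm of [DHHM06] relies on a similar cancellation. We fix $B$, and aim for time $n\sqrt B$ in every degree class.

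We grow clusters as Baswana and Sen do, except that an entire star may join a cluster at once. Such a step divides the number of clusters by $B$ and adds $3$ to their radius. We can afford about $k/3$ steps, so $B\approx n^{3/k}$ and the time is about $n^{1+3/(2k)}$.

Two issues must be resolved to get the exact exponent. First, when $D<B$ there are too many stars for these steps alone. We mix them with steps in which single vertices join. These divide the number of clusters by $B/D$ and add only $1$ to the radius. Lemma 4 analyzes an arbitrary sequence of steps.

Second, when $D>B$ we cannot afford to find the stars. Searching from each vertex for a center costs $n\sqrt D$ in total. Searching from the centers is also expensive if their degrees are much larger than $D$. We therefore search only from centers of degree below $DB$. A vertex that remains uncovered has mostly neighbors of degree at least $DB$, so it can attach itself to one of them by random sampling.

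Repeating this gives a hierarchy in which level $t$ has about $n/(DB^{t-1})$ clusters of radius $t$ (Lemma 6). The drop in the number of clusters pays for their larger radius, so the hierarchy costs nothing in stretch (Lemma 9).

The two distance algorithms use the same cancellation. For a single source, only $\tilde O(n/D)$ arcs of $F_D$ have to be sampled. For weighted APSP, $\tilde O(nD)$ pairs of nearby vertices are distributed among $\tilde O(n/D)$ pivots.

## 4 Tools

A *$(\rho,N)$-clustering* of $U\subseteq V$ is a stored map $c:U\to V$ that takes at most $N$ values and satisfies $d_H(u,c(u))\le\rho$ for every $u\in U$. Its values are *centers*, and the preimage of a center is a *cluster*. The identity map is a $(0,\nu)$-clustering.

### 4.1 Spanning arcs with a sequence of clusterings

The next lemma extends the cluster sampling of [BS07], which corresponds to using only identity maps. Joining pairs of clusters by a single edge is also a familiar device; see [BS07, BKMP10].

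**Lemma 4.** *Let $F$ be a set of arcs that can be recognized in $\tilde O(1)$ time among $M$ array entries. Let $1\le\ell=O(\log n)$. For $0\le i\le\ell$, let $c_i$ be a $(\rho_i,N_i)$-clustering, where the domains of $c_0,c_1,\dots$ alternately contain the tails and the heads of $F$, starting with either. Suppose that $1\le N_i\le K$ for every $i$, and that*

$$\prod_{i=0}^{\ell}\frac K{N_i}\ \ge\ K. \tag{1}$$

*Let $\kappa=\sum_{i=1}^{\ell}(\rho_{i-1}+1+\rho_i)$. Then whp, in $\tilde O(n+\sqrt{MK})$ time, we can add $\tilde O(K)$ edges to $H$ so that $d_H(u,v)\le2\kappa-1$ for every $(u,v)\in F$.*

We call $K/N_i$ the *gain* of $c_i$.

*Proof.* For an arc $e$, let $e_i$ be its endpoint on the side of $c_i$. Thus $e_{i-1}$ and $e_i$ are its two endpoints. Let $r_0=\rho_0$ and $r_i=r_{i-1}+1+2\rho_i$.

After round $i$ we have a set $A_i\subseteq F$ of active arcs, a set $C_i$ of vertices, and a partial map $a_i:V\to C_i$. The invariant is that, for every $e\in A_i$, the value $a_i(e_i)$ is defined and

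$$d_H(e_i,a_i(e_i))\le r_i.$$

Initially $A_0=F$, $a_0=c_0$, and $C_0$ is the set of centers of $c_0$. Round $i$, for $1\le i\le\ell$, has three steps.

1. If $i<\ell$, form $C_i$ by keeping each vertex of $C_{i-1}$ independently with probability $N_i/K$. If $i=\ell$, let $C_i=\emptyset$.
2. Mark the arcs $e\in A_{i-1}$ with $a_{i-1}(e_{i-1})\in C_i$, and label each by $c_i(e_i)$. Find one arc $e$ of each label and add it to $H$. Set $a_i(u)=a_{i-1}(e_{i-1})$ for every $u$ with $c_i(u)=c_i(e_i)$. On the other clusters, leave $a_i$ undefined. Let $A_i$ consist of the arcs $e\in A_{i-1}$ for which $a_i(e_i)$ is defined.
3. Mark the arcs $e\in A_{i-1}\setminus A_i$, and label each by the pair $(c_i(e_i),a_{i-1}(e_{i-1}))$. Find one arc of each label and add it to $H$.

We first bound the stretch. In step 2, the vertex $u$ is within distance $2\rho_i$ of $e_i$ in $H$. It is therefore within distance $2\rho_i+1+r_{i-1}=r_i$ of $a_i(u)$, and the invariant holds.

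Since $A_\ell=\emptyset$, every arc $e\in F$ lies in some $A_{i-1}\setminus A_i$. Step 3 adds an arc $e'$ with the same label, so

$$d_H(e_i,e_{i-1})\le d_H(e_i,e'_i)+1+d_H(e'_{i-1},e_{i-1})\le2\rho_i+1+2r_{i-1}=r_{i-1}+r_i.$$

This is at most

$$r_{\ell-1}+r_\ell=2\rho_0+4\sum_{j=1}^{\ell-1}\rho_j+2\rho_\ell+2\ell-1=2\kappa-1.$$

Next, we count labels. Step 2 has at most $N_i\le K$ of them. For step 3 with $i<\ell$, consider a cluster of $c_i$ and the values $a_{i-1}(e_{i-1})$ of its active arcs. These values are fixed before $C_i$ is sampled. If none of them is sampled, then whp there are only $O((K/N_i)\log n)$ distinct ones. Summing over the clusters gives $O(K\log n)$ labels.

For $i=\ell$, condition (1) gives

$$\mathbb E|C_{\ell-1}|\le K\prod_{j=0}^{\ell-1}\frac{N_j}K\le\frac K{N_\ell}.$$

Since $K/N_\ell\ge1$, a Chernoff bound gives $|C_{\ell-1}|=O((K/N_\ell)\log n)$ whp. Again there are $O(K\log n)$ labels.

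Membership in $A_i$ is decided by looking up $a_1,\dots,a_i$. By Lemma 2, the searches of a round take $\tilde O(\sqrt{MK})$ time. Writing the tables takes $\tilde O(n)$ time. ∎

### 4.2 A hierarchy of clusterings

When $D$ is small, ordinary stars can be found directly.

**Lemma 5.** *A $(1,\nu/D)$-clustering of $U_D$ can be computed whp in $\tilde O(n\sqrt D)$ time, adding at most $n$ edges to $H$.*

*Proof.* Sample every vertex with probability $\min(1,\Theta(\log n)/D)$. Whp the sample has at most $\nu/D$ vertices and contains one of the first $D$ neighbors of every $v\in U_D$. Find such a neighbor by Lemma 1, make it the center of $v$, and add the edge to $H$. ∎

For large $D$ we use the following hierarchy.

**Lemma 6.** *Let $B>1$, and let $q\ge1$ be an integer with $q=O(\log n)$ and $DB^q\ge n$. Whp, in $\tilde O(n\sqrt B)$ time and adding at most $n$ edges to $H$, we can partition $U_D$ into sets $L_1,\dots,L_q$ and compute a $\big(t,\ \nu/(DB^{t-1})\big)$-clustering of every nonempty $L_t$.*

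*Proof.* Let $D_t=DB^{t-1}$ and $W_t=\{v:D_t\le\deg(v)<D_{t+1}\}$. The sets $W_1,\dots,W_q$ partition $U_D$. We process each nonempty $W_t$ as follows.

Call a vertex *light* if its degree is below $D_{t+1}$. Sample a set $S_t\subseteq V$ at rate $\min(1,\Theta(\log n)/D_t)$. Whp $|S_t|\le\nu/D_t$, and every vertex with at least $D_t/2$ light neighbors has a light neighbor in $S_t$.

The arrays of the light vertices of $S_t$ have at most $|S_t|D_{t+1}\le\nu B$ entries. Mark the entries that name a vertex of $W_t$, and label each by that vertex. Lemma 2 finds one entry of each label in $\tilde O(\sqrt{\nu B\cdot n})=\tilde O(n\sqrt B)$ time. We call the vertices found *covered*, and add to $H$ the edge that joins each of them to $S_t$.

An uncovered vertex $v\in W_t$ has fewer than $D_t/2\le\deg(v)/2$ light neighbors. Hence $O(\log n)$ random neighbors include, whp, one that is not light. Make it the *parent* of $v$, and add the edge to $H$. The parent lies in $W_{t'}$ for some $t'>t$.

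Now follow parents from any $v\in U_D$. The index increases at each step, so we reach a covered vertex $w$. If $w\in W_t$, we have taken at most $t-1$ steps. Put $v$ in $L_t$, and let its center be the vertex of $S_t$ joined to $w$. This center is within distance $t$ of $v$ in $H$, and $L_t$ has at most $|S_t|$ centers. ∎

## 5 Faster constructions of spanners

### 5.1 $n^{1+f(k)}$ construction time

**Reminder of Theorem 1.** *A $(2k-1)$-spanner with $\tilde O(n^{1+1/k})$ edges can be constructed whp in $\tilde O(n^{1+f(k)})$ time.*

We may assume that $k\le\lceil\log n\rceil$, since both bounds are already $\tilde O(n)$ for that value. Let

$$q=\lfloor k/3\rfloor,\qquad B=\nu^{2f(k)}.$$

In all three cases of the definition of $f$ we have $B^{q+1}\ge\nu$.

We say that $F_D$ is *spanned* once $d_H(u,v)\le2k-1$ for all $(u,v)\in F_D$. If every $F_D$ is spanned, then $H$ is a $(2k-1)$-spanner. We treat three ranges of $D$, each time applying Lemma 4 with $M=2nD$.

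**Lemma 7.** *If $D\le B/\nu^{1/k}$, then $F_D$ can be spanned with $\tilde O(n^{1+1/k})$ edges in $\tilde O(n\sqrt B)$ time.*

*Proof.* Let $K=\nu^{1+1/k}$, and use $k+1$ identity clusterings. Each has gain $\nu^{1/k}$, so (1) holds with equality. We have $\kappa=k$ and $MK\le2\nu^2B$. ∎

**Lemma 8.** *If $B/\nu^{1/k}<D\le B$, then $F_D$ can be spanned with $\tilde O(n^{1+1/k})$ edges in $\tilde O(n\sqrt B)$ time.*

*Proof.* Let $x=B/D$, so that $1\le x<\nu^{1/k}$, and let $K=\nu x$. Then $K\le\nu^{1+1/k}$ and $MK\le2\nu^2B$.

Compute the star clustering of Lemma 5, which takes $\tilde O(n\sqrt B)$ time. Its gain is $B$, and the gain of the identity is $x$. Both are defined on all of $U_D$, so either may be used at any position of the sequence.

If $k=2$, then $B=\nu$. One star clustering followed by the identity has total gain $Bx=K$ and $\kappa=2$.

For $k\ge3$, use $a\ge2$ copies of the star clustering and $b$ copies of the identity, with a star clustering at each end. Then $\kappa=3a+b-3$, and (1) reads $B^ax^b\ge\nu x$. We choose $a$ and $b$ as follows.

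| Case | $a$ | $b$ | $\kappa$ | Reason for (1) |
|---|---|---|---|---|
| $k=3$ | $2$ | $0$ | $3$ | $B^2=\nu^{4/3}\ge\nu x$ |
| $k\ge4$, $3\nmid k$ | $q+1$ | $1$ | $3q+1$ | $B^{q+1}x=\nu x$ |
| $k=3q\ge6$, $x\le B^{1/3}$ | $q+1$ | $0$ | $3q$ | $B^{q+1}=\nu B^{1/3}\ge\nu x$ |
| $k=3q\ge6$, $x>B^{1/3}$ | $q$ | $3$ | $3q$ | $B^qx^3\ge B^{q+2/3}x=\nu x$ |

The last two rows use $\nu=B^{q+2/3}$. In every row $\kappa\le k$. ∎

**Lemma 9.** *If $D>B$, then $F_D$ can be spanned with $\tilde O(n)$ edges in $\tilde O(n\sqrt B)$ time.*

*Proof.* This range is empty for $k=2$, so $q\ge1$. Since $DB^q>B^{q+1}\ge n$, we can compute the hierarchy of Lemma 6. Let $K=\nu B/D$. Then $K<\nu\le B^{q+1}$ and $MK\le2\nu^2B$. The clustering of $L_t$ has radius $t$ and gain $B^t$.

For each of the at most $q^2$ pairs $(t,t')$, we separately span the arcs of $F_D$ that go from $L_t$ to $L_{t'}$. Alternate the two clusterings, starting with the one of larger radius. Stop at the first index $\ell$ for which

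$$\rho_0+\dots+\rho_\ell\ge q+1.$$

Since $\rho_0\le q$, we have $\ell\ge1$. The total gain is at least $B^{q+1}\ge K$, so (1) holds.

By the choice of $\ell$, we have $\rho_0+\dots+\rho_{\ell-1}\le q$. Every radius is at least $1$, so $\ell\le q$. Since $\rho_\ell\le\rho_0$, we also have $\rho_1+\dots+\rho_\ell\le q$. Adding these three inequalities gives $\kappa\le3q\le k$. ∎

There are $O(\log n)$ values of $D$, and $n\sqrt B=\tilde O(n^{1+f(k)})$. Lemmas 7, 8, and 9 therefore prove Theorem 1.

### 5.2 A matching lower bound

**Reminder of Theorem 2.** *If the girth conjecture holds for $q$, then constructing a $(6q+4)$-spanner takes $\Omega(n^{1+1/(2q+2)})$ degree, neighbor, and pair queries.*

Take a bipartite graph of girth at least $2q+2$ with $N$ vertices and $m_0=\Theta(N^{1+1/q})$ edges, where $m_0=\Theta(n)$ and $5m_0\le n$. Let

$$\Delta=\lfloor m_0/(2N)\rfloor=\Theta(n^{1/(q+1)}).$$

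Split every vertex into copies of degree exactly $\Delta$ and at most one copy of smaller degree. Delete the left copies of smaller degree, and call the result $\Gamma$. Splitting does not decrease the girth, and at most $N\Delta$ edges are deleted. Thus $\Gamma$ has $m_1\ge m_0/2$ edges and at most $2m_0/\Delta+N$ vertices.

Replace each vertex $z$ of $\Gamma$ by a complete bipartite *gadget* between $\deg_\Gamma(z)$ *ports* and $\Delta$ *hubs*. This uses at most $2m_0+\Delta(2m_0/\Delta+N)\le n$ vertices, and we pad with isolated vertices.

Assign the edges at $z$ bijectively to its ports. For a right vertex the assignment is fixed. For a left vertex it is given by a permutation $\pi_z$ of $[\Delta]$. Every edge of $\Gamma$ becomes an edge between its two ports, called a *link*. Each port has exactly one link.

An input consists of the permutations $\pi_z$ and an arbitrary order of the $\Delta+1$ neighbors of every port. The arrays of the hubs are fixed.

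**Lemma 10.** *Every $(6q+4)$-spanner of an input contains all links.*

*Proof.* Consider a cycle through a link. Its links form a closed trail in $\Gamma$, so there are at least $2q+2$ of them. Between consecutive links, the cycle joins two distinct ports of one gadget, which takes at least two edges. Its length is therefore at least $6q+6$. Without the link, its endpoints are at distance at least $6q+5$. ∎

Hence a spanner determines the *sign* $\prod_z\operatorname{sgn}(\pi_z)$ of the input.

**Lemma 11.** *Computing the sign takes $\Omega(m_1\sqrt\Delta)$ queries.*

*Proof.* View an input as the string of answers to all queries. Let $X$ and $Y$ be the inputs of the two signs. We relate two inputs if one is obtained from the other by the following *move*.

Choose two ports $v,v'$ of one left gadget, with links $vw$ and $v'w'$. Replace these links by $vw'$ and $v'w$. Then, in the array of each of the four ports, exchange the link entry with one of the $\Delta$ hub entries.

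A move flips the sign and can be undone by a move. Distinct moves give distinct inputs. Every input therefore has

$$\mu=\frac{m_1}\Delta\binom\Delta2\Delta^4=\Theta(m_1\Delta^5)$$

partners.

A query *exposes* a link if it is a neighbor query at an entry of that link, or a pair query on its endpoints. If two related inputs differ on a query, then that query exposes a link in exactly one of them. We count the moves that change its answer in each of the two inputs.

- In the input where it exposes a link, the move must involve that link. There are at most $(\Delta-1)\Delta^4$ such moves.
- In the other input, a pair query changes only if the queried pair becomes a link. This determines $v$ and $v'$, and leaves at most $\Delta^4$ moves. A neighbor query changes only if the move involves the link of the queried port and chooses the queried entry. This leaves at most $(\Delta-1)\Delta^3$ moves.

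Lemma 3 applies with $\Lambda=\Delta^9$ and gives $\Omega(m_1\Delta^5/\Delta^{9/2})$. ∎

Since $m_1\sqrt\Delta=\Theta(n^{1+1/(2q+2)})$, Lemmas 10 and 11 prove Theorem 2.

## 6 Faster algorithms for approximate distances

### 6.1 Stretch $5+\varepsilon$ from a single source in $\tilde O(n)$ time

**Reminder of Theorem 3.** *For fixed $\varepsilon>0$, a $(5+\varepsilon)$-approximate shortest paths tree from $s$ can be computed whp in $\tilde O(n)$ time.*

Here clusters of radius $2$ suffice, and they can be found classically.

**Lemma 12.** *A $(2,2n/D)$-clustering of $V_D$ can be computed whp in $\tilde O(n)$ time, adding $O(n)$ edges to $H$.*

*Proof.* Initially no vertex has an owner. Process each $v\in V_D$ by sampling $O(\log n)$ of its neighbors. If a sampled neighbor $w$ has an owner, add $vw$ to $H$ and make that owner the center of $v$. Otherwise, $v$ becomes its own center. It reads its array, becomes the owner of all its unowned neighbors, and adds the edges to them to $H$.

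Whp every center acquires at least $D/2$ neighbors. Hence there are at most $2n/D$ centers, and their arrays have $O(n)$ entries in total. ∎

Apply Lemma 12 for every $D$, and let $c(v)$ be the center of $v$ in its own degree class. Let $Z_D=c(U_D)$. Summing over the classes gives $|Z_D|\le4n/D$.

Add to $H$ all edges at $s$. Add also an $\alpha$-spanner with $\alpha=O(\log n)$, which Theorem 1 provides in $\tilde O(n)$ time. The spanner identifies the component of $s$, and we ignore all other vertices and arcs.

We now repeatedly sample arcs that contradict earlier distance estimates. This follows Clarkson's reweighting method [Cla95], as used for streaming shortest paths by Assadi, Hoppenworth, and Sundaresan [AHS25]. The new point is that the sample from $F_D$ needs size only $\tilde O(n/D)$.

Let $J=\lceil2\log_2n\rceil$ and $R=\lceil J\alpha/\varepsilon\rceil$. Let $K_D=\Theta(R(n/D)\log n)$, with a sufficiently large constant. Round $t$, for $1\le t\le R$, is as follows.

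1. For every $D$ and every $0\le j<J$, let $F^t_{D,j}$ be the set of arcs of $F_D$ violated in at least $j$ earlier rounds. Draw $\min(K_D,|F^t_{D,j}|)$ of them uniformly without replacement, and add them to $H$.
2. Compute and store $g_t=d_H(s,\cdot)$ by breadth-first search. An arc $(u,v)$ is *violated* in this round if $|g_t(c(u))-g_t(c(v))|>5$.

The output is the last breadth-first search tree.

Membership in $F^t_{D,j}$ is decided from the stored tables in $\tilde O(1)$ time. By Lemma 2, each sample costs $\tilde O(\sqrt{nD\cdot K_D})=\tilde O(n)$ time. The graph $H$ always has $\tilde O(n)$ edges, so the total time is $\tilde O(n)$.

**Lemma 13.** *Whp, every arc of every $F_D$ is violated in fewer than $J$ rounds.*

*Proof.* Fix $t,D,j$ and the outcome of the earlier rounds. Which arcs of $F_D$ are violated depends only on the restriction of $g_t$ to $Z_D$. There are at most $n^{4n/D}$ possible restrictions.

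Consider a restriction that violates more than a $1/(2R)$ fraction of $F^t_{D,j}$. The sample misses all of these violated arcs with probability at most $e^{-K_D/(2R)}$. By a union bound, whp every such restriction violates a sampled arc. However, $g_t$ violates no sampled arc $(u,v)$, because $d_H(c(u),c(v))\le5$. Thus round $t$ violates at most a $1/(2R)$ fraction of $F^t_{D,j}$.

Let $b_j$ be the number of arcs of $F_D$ that are violated at least $j$ times in total, so that $|F^t_{D,j}|\le b_j$. An arc that is violated for the $(j+1)$st time in round $t$ belongs to $F^t_{D,j}$. Hence $b_{j+1}\le R\cdot b_j/(2R)=b_j/2$. Since $b_0<n^2\le2^J$, we get $b_J=0$. ∎

**Lemma 14.** *Whp, $g_R(v)\le(5+\varepsilon)d(s,v)$ for every $v$ reachable from $s$.*

*Proof.* Let $\bar g$ be the average of $g_1,\dots,g_R$. Since $H$ only grows, $g_R\le\bar g$. For every edge $uv$ and every round $t$, the spanner ensures that $|g_t(c(u))-g_t(c(v))|\le\alpha+4$. By Lemma 13,

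$$|\bar g(c(u))-\bar g(c(v))|\le5+J\alpha/R\le5+\varepsilon.$$

Let $s,v_1,\dots,v_\delta=v$ be a shortest path, with $\delta\ge1$. The edge $sv_1$ is in $H$, so $\bar g(c(v_1))\le3$. Therefore

$$g_R(v)\le\bar g(c(v))+2\le3+(5+\varepsilon)(\delta-1)+2\le(5+\varepsilon)\delta.\qquad∎$$

Lemma 14 and the time bound above prove Theorem 3.

### 6.2 Stretch $2$ for all pairs in $\tilde O(n^2)$ time

**Reminder of Theorem 4.** *All distances in a weighted undirected graph can be approximated with stretch $2$, whp, in $\tilde O(n^2)$ time.*

The weights are nonnegative, and we assume that additions and comparisons take $\tilde O(1)$ time. We read the entire graph, contract the edges of weight zero, and treat each component separately. So assume that $G$ is connected and has positive weights $w$, with $w(x,y)=\infty$ for non-edges.

We use the pivots and balls of [TZ05]. As in [BK10], we split a shortest path into a prefix inside one ball, a single edge, and a suffix inside another ball. Extending all prefixes by one edge is the expensive step classically; see [Zho26]. We perform this step once per pivot, by quantum minimum finding.

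Let $I=\lceil\log_2\sqrt n\rceil$. For $0\le i\le I$, let $S_i$ contain each vertex independently with probability $2^{-i}$. Let $p_i(u)$ be a vertex of $S_i$ closest to $u$, and let $h_i(u)=d(u,p_i(u))$. For $i<I$ and $z\in S_i$, let

$$\mathrm{Ball}_i(u)=\{x:d(u,x)<h_{i+1}(u)\},\qquad R_i(z)=\{(u,x):p_i(u)=z,\ x\in\mathrm{Ball}_i(u)\}.$$

For $i<I$, $z\in S_i$, and $y,v\in V$, compute

$$P_i(z,y)=\min_{(u,x)\in R_i(z)}\big(h_i(u)+d(u,x)+w(x,y)\big),$$

$$Q_i(z,v)=\min_{y\in\mathrm{Ball}_i(v)}\big(P_i(z,y)+d(y,v)\big).$$

For $z\in S_I$, compute $Q_I(z,v)=d(z,v)$. Output $\hat d(u,u)=0$ and, for $u\ne v$,

$$\hat d(u,v)=\min_{0\le i\le I}\ \min\big\{h_i(u)+Q_i(p_i(u),v),\ \ h_i(v)+Q_i(p_i(v),u)\big\}.$$

**Lemma 15.** *The estimates are computed whp in $\tilde O(n^2)$ time.*

*Proof.* Whp $S_i$ is nonempty, $|S_i|=\tilde O(n/2^i)$, and $|\mathrm{Ball}_i(u)|=O(2^i\log n)$. One run of Dijkstra's algorithm per level gives all pivots.

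Every ball has at most $b=O(\sqrt n\log n)$ vertices. A shortest path from $u$ to a vertex of its ball leaves each vertex by one of its $b$ lightest edges, since otherwise the ball would have more than $b$ vertices. Running Dijkstra's algorithm on these edges until $b$ vertices are settled therefore finds all balls of $u$, with exact distances. This takes $\tilde O(b^2)=\tilde O(n)$ time for each $u$.

We store the lists $R_i(z)$, whose total length is $\tilde O(n2^i)$, and compute each entry of $P_i$ by Lemma 1. By the Cauchy–Schwarz inequality, the time for level $i$ is

$$\tilde O\Big(n\sum_{z\in S_i}\sqrt{1+|R_i(z)|}\Big)=\tilde O\Big(n\sqrt{|S_i|\cdot n2^i}\Big)=\tilde O(n^2).$$

Computing $Q_i$ classically takes $\tilde O(|S_i|\cdot n2^i)=\tilde O(n^2)$ time. Finally, exact distances from one source take $\tilde O(\sqrt{mn})=\tilde O(n^{3/2})$ quantum time [DHHM06, AdW22], and $|S_I|=\tilde O(\sqrt n)$. ∎

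**Lemma 16.** $d(u,v)\le\hat d(u,v)\le2d(u,v)$.

*Proof.* Every finite estimate is the length of a walk from $u$ to $v$, which gives the lower bound.

Let $\delta=d(u,v)>0$, and let $i$ be the largest index with $\min(h_i(u),h_i(v))\le\delta/2$. It exists because $S_0=V$. By symmetry, assume that $h_i(u)\le\delta/2$. It suffices to show that $Q_i(p_i(u),v)\le h_i(u)+\delta$, since then $\hat d(u,v)\le2h_i(u)+\delta\le2\delta$.

If $i=I$, this is the triangle inequality. Otherwise, both $h_{i+1}(u)$ and $h_{i+1}(v)$ exceed $\delta/2$. On a shortest path from $u$ to $v$, let $x$ be the last vertex with $d(u,x)\le\delta/2$, and let $y$ be the next vertex. Then $x\in\mathrm{Ball}_i(u)$. Also $y\in\mathrm{Ball}_i(v)$, because $d(y,v)<\delta/2$. Hence

$$Q_i(p_i(u),v)\le h_i(u)+d(u,x)+w(x,y)+d(y,v)=h_i(u)+\delta.\qquad∎$$

Lemmas 15 and 16 prove Theorem 4.

## A Comparison with previous results

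**Table 1.** Exponents of $n$ for constructing a $(2k-1)$-spanner of a dense unweighted graph. All lower bounds shown are unconditional. For $k=2,3$ they come from the size of the output, for $k=4$ from [CMY26], and otherwise from Theorem 2.

| $k$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|
| [AdW22] | 2 | 11/6 | 7/4 | 17/10 | 5/3 | 23/14 | 13/8 | 29/18 | 8/5 | 35/22 |
| Theorem 1 | 3/2 | 4/3 | 5/4 | 5/4 | 19/16 | 7/6 | 7/6 | 25/22 | 9/8 | 9/8 |
| Lower bound | 3/2 | 4/3 | 5/4 | 5/4 | 7/6 | 7/6 | 7/6 | 9/8 | 9/8 | 9/8 |

**Table 2.** Approximate distances. The new running times match the size of the output, up to logarithmic factors.

| Problem | Previous time | Quantum time in this paper |
|---|---|---|
| Unweighted, single source | $\tilde O(\sqrt{mn})$, quantum, exact [DHHM06] | $\tilde O(n)$, stretch $5+\varepsilon$ |
| Weighted, all pairs, stretch $2$ | $O(n^{2.117})$, classical, polynomially bounded integer weights [Zho26] | $\tilde O(n^2)$ |
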